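\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\Kill}{\mathfrak{K}}
\newcommand{\hv}{h^{\vee}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Riemannian foliations on compact Lie groups]{Homogeneity of Riemannian foliations on compact simple Lie groups}
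\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 53C12, Secondary 53C35, 17B08}

\keywords{Singular Riemannian foliations, Riemannian submersions, biquotients, regular elements}

\begin{abstract}
We prove that a Riemannian foliation on a compact simple Lie group of rank at least two, with bi-invariant metric, is homogeneous if the dimension of its leaves is less than the dual Coxeter number. This solves, in that range, Grove's problem on Riemannian submersions from Lie groups, and it covers all submersions with torus fibers. The result also holds for singular Riemannian foliations with closed leaves. It follows from a criterion for homogeneity which applies to leaves of any dimension and involves only the normal space at one point.
\end{abstract}

\maketitle

\section{Introduction}

Given a compact Lie group $G$ with a bi-invariant metric, every subgroup $U$ of $G\times G$ acts on $G$ by isometries, through left and right translations. If $U$ is closed and acts freely modulo its kernel, the projection onto the \emph{biquotient} $G/\!/U$ is a Riemannian submersion. Many of the known manifolds of nonnegative or positive curvature arise in this way, and Grove \cite[Problem 5.4]{Grove} posed the problem of determining all Riemannian submersions from $G$.

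The problem makes sense for foliations. A singular foliation $\F$ is a \emph{singular Riemannian foliation} (SRF) if a geodesic which is normal to a leaf at one time is normal to the leaves at all times \cite{Molino}. We write $\dim\F$ for the maximal dimension of a leaf. We call $\F$ \emph{regular} if all leaves have this dimension, and \emph{homogeneous} if the leaves are the orbits of a connected Lie group of isometries. The question is then: which SRF's on $G$ are homogeneous?

Munteanu \cite{Munteanu} proved that one-dimensional Riemannian foliations on $G$ are homogeneous. Foliations with totally geodesic leaves were studied by Ranjan \cite{Ranjan} and by Munteanu and Tapp \cite{MunteanuTapp}, and a proof that they consist of cosets was proposed by Speran\c{c}a \cite{Speranca}. On the other hand, Kerin and Shankar \cite{KerinShankar} found inhomogeneous submersions with large fibers, such as $\SO(16)\to S^{15}\to S^8$. Recently Lin, Mendes and Radeschi \cite{LMR} showed that all Riemannian submersions from $G$ are algebraic. To our knowledge, without assumptions on the geometry of the leaves, homogeneity was open already for leaves of dimension two. For round spheres, by contrast, it is known up to dimension three \cite{GromollGrove, Radeschi}.

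Throughout the paper, $G$ is a compact connected simple Lie group of rank at least two with a bi-invariant metric, $\g$ is its Lie algebra, and $\hv$ is its dual Coxeter number:
\[
\begin{array}{c|cccccccc}
G & \SU(m) & \SO(m),\ m\geq 5 & \Sp(m) & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\hv & m & m-2 & m+1 & 4 & 9 & 12 & 18 & 30
\end{array}
\]

\begin{theorem}\label{main-theorem}
Let $\F$ be an SRF on $G$ which is regular or has closed leaves. If $\dim\F<\hv$, then $\F$ is homogeneous.
\end{theorem}

\begin{remark}
In particular, two-dimensional Riemannian foliations are homogeneous on every $G$, and three-dimensional ones are homogeneous unless $G$ is locally isomorphic to $\SU(3)$ or $\Sp(2)$. We make no claim about these two cases.
\end{remark}

Theorem \ref{main-theorem} follows from a criterion with no bound on the dimension of the leaves. Call a subspace $H\subseteq\g$ \emph{ample} if it contains three vectors all of whose nontrivial complex linear combinations are regular elements of $\g_\CC$. Write $[H,H]$ for the span of the brackets of elements of $H$. Tangent spaces of $G$ are identified with $\g$ by left translation.

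\begin{theorem}\label{criterion}
Let $\F$ be an SRF on $G$ which is regular or has closed leaves. Assume that at some point of a leaf of maximal dimension the normal space $H$ is ample. If $\F$ is not regular, assume also that $[H,H]$ has codimension at most one in $\g$. Then $\F$ is homogeneous.
\end{theorem}

\begin{remark}
The ample subspaces of any given dimension $\geq3$ form an open dense subset of the Grassmannian. They include every subspace that contains a principal $\mathfrak{su}(2)$. Thus the normal spaces of an inhomogeneous Riemannian foliation of codimension $\geq 3$ all lie in a fixed proper algebraic subset of the Grassmannian. In the example $\SO(16)\to S^8$ no normal vector is regular. We do not classify such degenerate foliations, so Grove's problem in its full generality remains open.
\end{remark}

For submersions we obtain the following.

\begin{corollary}\label{corollary-submersions}
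Let $G$ be simply connected and let $\pi:G\to M$ be a Riemannian submersion with connected fibers. If the fibers have dimension less than $\hv$, or if they are tori, then $\pi$ is the projection onto a biquotient of $G$.
\end{corollary}

\begin{remark}
Our starting point is the method by which Alexandrino and Radeschi \cite{AR} proved the smoothness of isometries between leaf spaces. They read the focal points of a leaf from the quotient, recover the mean curvature from the focal points, and then gain regularity from the Laplacian. Here this method makes $\F$ analytic, which is why one point suffices in Theorem \ref{criterion}, and it controls the shape operators in the singular case. That the mean curvature is basic on $G$ is due, for closed leaves, to \cite{LMR}. We also use an observation of Tapp \cite{Tapp} on holonomy Jacobi fields and a complex that goes back to Dixmier \cite{Dixmier}. The use of O'Neill's formula along the leaves is inspired by \cite{GromollGrove}.
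\end{remark}

Section \ref{sketch} outlines the argument for regular foliations. Section \ref{preliminaries} fixes notation and states the results that we quote. Section \ref{proofs} contains the proofs.

\section{Sketch of the proof of Theorem \ref{main-theorem}}\label{sketch}

Assume here that $\F$ is regular. If $\F$ is homogeneous, the Killing fields of the action restrict to holonomy Jacobi fields along all horizontal geodesics. We recover the action by reversing this observation, in three steps.

\smallskip
\emph{Step 1: Reading the leaves from the quotient.}
Along a horizontal geodesic, the determinant of the Jacobi fields of a leaf is an entire function whose zeros are the focal times. These depend only on the projection of the geodesic to a local quotient. Hence the mean curvature is basic, $\F$ is locally defined by harmonic functions, and $\F$ is analytic. It is therefore enough to find Killing fields spanning the leaves on one open set.

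\smallskip
\emph{Step 2: Exploiting the bracket of $\g$.}
Fix a vector $v$ tangent to a leaf, with normal space $H$. The holonomy Jacobi field of $v$ in the direction $X\in H$ has an initial derivative $B_vX$ which is linear in $X$. This field cannot grow linearly, and this means that $B_vX\in[\g,X]$ for every $X$. If $H$ is ample, a criterion for the exactness of free complexes gives a single $w\in\g$ with $B_vX=[w,X]$ for all $X$. So there is one Killing field $\theta(v)$ which induces the holonomy fields of $v$ in all horizontal directions. A dimension count on flag varieties shows that $H$ is always ample when $\dim\F<\hv$.

\smallskip
\emph{Step 3: Proving that the Killing fields do not depend on the point.}
The derivative of $\theta(v)$ in a horizontal direction $X$ is described by an element of $\g$ that commutes with $X$. The same complex shows that this element is a multiple of $X$, and O'Neill's formula forces it to vanish. So the space of Killing fields $\theta(v)$ is constant in horizontal directions. These directions generate all others by Lie brackets.

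\section{Preliminaries}\label{preliminaries}

We put $n=\dim G$, $r=\operatorname{rank}G$ and $k=\dim\F$.

\subsection*{Killing fields}
Each tangent space $T_pG$ is a Lie algebra isomorphic to $\g$. To distinguish its bracket from the bracket of vector fields, we write it as $X\times Y=\ad_XY$. This tensor is parallel, and $R(X,Y)=-\frac14\ad_{X\times Y}$. The Jacobi operator $R_X=R(\cdot,X)X$ is nonnegative, and its kernel is the centralizer $\zz(X)$.

Let $\Kill\cong\g\oplus\g$ be the Lie algebra of Killing fields of $G$. For $K\in\Kill$ and $p\in G$ there is a unique $w\in T_pG$ with $\nabla_YK=w\times Y$ for all $Y\in T_pG$. We call $(K(p),w)$ the \emph{data} of $K$ at $p$. This identifies $\Kill$ with $T_pG\oplus T_pG$. Let $\Theta$ be a smooth map from a submanifold of $G$ to $\Kill$, and let $(\xi(q),w(q))$ be the data of $\Theta(q)$ at $q$. By the identity $\nabla_Y\nabla K=R(Y,K)$, the derivative $Y\Theta\in\Kill$ has data
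\begin{equation}\label{transport}
\left(\nabla_Y\xi-w\times Y,\ \ \nabla_Yw+\tfrac14\,Y\times\xi\right).
\end{equation}

\subsection*{Holonomy Jacobi fields}
Let $G_0$ be the \emph{regular stratum} of $\F$, that is, the union of the leaves of dimension $k$. On $G_0$ we have the vertical bundle $V$, tangent to the leaves, and the horizontal bundle $H=V^\perp$. Locally $\F$ is given there by Riemannian submersions, whose fibers we call \emph{plaques}. A local vector field $Z$ is \emph{projectable} if $[Z,v]$ is vertical for all vertical $v$, and \emph{basic} if it is projectable and horizontal. For $X$ basic and $v$ vertical put $B_vX=\nabla_vX$. This is a tensor. In terms of the shape operator $S$ and the O'Neill tensor $A_XY=\frac12[X,Y]^V$,
\begin{equation}\label{tensorB}
\langle B_vX,v'\rangle=-\langle S_Xv,v'\rangle,\qquad \langle B_vX,Y\rangle=-\langle A_XY,v\rangle
\end{equation}
for $v'\in V$ and $Y\in H$; see \cite[Chapter 1]{GromollWalschap}. We use the following facts.

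\begin{enumerate}
\item[(F1)] For any SRF, the regular stratum is open, dense and connected. The set of all vectors normal to the leaves is the closure of the set of those based in the regular stratum \cite[Chapter 6]{Molino}.
\item[(F2)] Let $p\in G_0$, $v\in V_p$, $X\in H_p$ and $\gamma(t)=\exp_p(tX)$. The Jacobi field $J$ along $\gamma$ with $J(0)=v$ and $J'(0)=B_vX$ is called the \emph{holonomy Jacobi field} of $v$. Whenever $\gamma(t)\in G_0$, the vector $J(t)$ is vertical and $J'(t)=B_{J(t)}\gamma'(t)$; see \cite{AT} and \cite[Section 4]{LT}.
\item[(F3)] Let $\F$ be regular or have closed leaves, and let $X$ be basic along a connected plaque. Then the focal times of the plaque along $t\mapsto\exp_q(tX(q))$, with their multiplicities, do not depend on $q$. For regular $\F$ they are the conjugate times in the local quotients. For closed leaves see \cite{AR, LW, LMR}.
\item[(F4)] If $\F$ has more than one leaf, any two points of $G$ are joined by a broken horizontal geodesic. This is \cite[Corollary 3.2]{Lytchak}, which rests on \cite{Wilking}.
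\end{enumerate}

\subsection*{Regular elements}
An element $x\in\g_\CC$ is \emph{regular} if $\dim\zz(x)=r$. The other elements form an algebraic cone $\Sing$ of codimension three. A subspace $H\subseteq\g$ is ample if and only if
\begin{equation}\label{ample}
\dim(H_\CC\cap\Sing)\leq\dim H-3,
\end{equation}
because a cone in $H_\CC$ has codimension $\geq3$ exactly when it meets a generic $3$-dimensional subspace only at $0$. Ampleness is an open condition.

Let $N=(n-r)/2$, and let $\mathcal O_x$ be the adjoint orbit of $x$ in $\g_\CC$. All dimensions of varieties are complex. The following facts are classical.

\begin{enumerate}
\item[(L1)] Let $\varphi_1,\dots,\varphi_r:\g_\CC\to\g_\CC$ be the gradients of real homogeneous generators of the invariant polynomials, with $\varphi_1(x)=x$ and $\deg\varphi_i\geq2$ for $i\geq2$. Then $\varphi_i(x)\in\zz(x)$, and these vectors form a basis of $\zz(x)$ if $x$ is regular \cite{Kostant}.
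\item[(L2)] The variety of Borel subalgebras containing $x$ has dimension $N-\frac12\dim\mathcal O_x$ \cite[Chapter 6]{Humphreys}.
\item[(L3)] If $x\neq0$ is nilpotent, then $\frac12\dim\mathcal O_x\geq\hv-1$ \cite{Wang}.
\item[(L4)] If $x\neq0$ is semisimple, then $\frac12\dim\mathcal O_x\geq\hv$, unless $\g=\mathfrak{su}(m)$ and $x$ has an eigenvalue of multiplicity $m-1$.
\end{enumerate}
In (L4), the number $\frac12\dim\mathcal O_x$ is the dimension of a flag variety of $G_\CC$. For $B_r$, $C_r$, $D_r$ ($r\geq4$), $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ the smallest such dimensions are $2r-1$, $2r-1$, $2r-2$, $5$, $15$, $16$, $27$, $57$. For $\mathfrak{su}(m)$, every flag variety other than a projective space has dimension at least $m$.

\section{Proof of Theorems \ref{main-theorem} and \ref{criterion}}\label{proofs}

From now on $\F$ is an SRF on $G$ which is regular or has closed leaves. We begin with Step 1. The first assertion below is proved in \cite{LMR} for closed leaves, by lifting to a Hilbert space. We include a direct proof which covers both cases.

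\begin{proposition}\label{proposition-analytic}
The mean curvature vector field of the leaves is basic on $G_0$, and $V$ is a real analytic subbundle of $TG_0$.
\end{proposition}

\begin{proof}
Let $p\in G_0$ and $0\neq X\in H_p$, and trivialize $TG$ along $\exp_p(tX)$ by parallel transport. For $y=v+Y\in V_p\oplus H_p$ let $\mathcal J(t)y$ be the solution of $J''+R_XJ=0$ with $J(0)=v$ and $J'(0)=Y-S_Xv$. The function $d_X(t)=\det\mathcal J(t)$ is a finite linear combination of terms $t^je^{i\omega t}$ with $\omega$ real, and
\begin{equation}\label{expansion}
d_X(t)=t^{n-k}\left(1-t\tr S_X+O(t^2)\right).
\end{equation}
Its nonzero real zeros are the focal times, and their orders are the focal multiplicities.

There are no other zeros. Indeed, let $\mathcal J(z)y=0$ for a complex number $z\neq0$ and a complex vector $y=v+Y\neq0$, and put $f(s)=\mathcal J(sz)y$. Then $f''=-z^2R_Xf$ and $f(1)=0$. Integration by parts, with the Hermitian inner product, gives
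\[
0<\int_0^1|f'|^2\,ds=z\,\langle S_Xv,v\rangle+z^2\int_0^1\langle R_Xf,f\rangle\,ds.
\]
The coefficient of $z$ is real and that of $z^2$ is nonnegative, so $z$ is real.

Now let $X$ be basic, and let $p,q$ lie in one plaque. By (F3), the entire functions $d_{X(p)}$ and $d_{X(q)}$ have the same zeros. By Hadamard's factorization theorem and \eqref{expansion},
\[
d_{X(q)}(t)=e^{\lambda t}d_{X(p)}(t),\qquad\lambda=\tr S_{X(p)}-\tr S_{X(q)}.
\]
Both functions have purely imaginary exponents, so the real number $\lambda$ is zero. Hence the mean curvature is basic.

Let $\pi:O\to Q$ be a local Riemannian submersion defining $\F$, and let $\eta$ be the projection of the mean curvature vector field. For a function $f$ on $Q$ we have
\[
\Delta(f\circ\pi)=(\Delta_Qf-\eta f)\circ\pi .
\]
Near any point of $Q$ there are coordinates $f_1,\dots,f_{n-k}$ which solve the elliptic equation $\Delta_Qf=\eta f$. They are obtained in the same way as harmonic coordinates, see \cite{DeTurckKazdan}. The functions $f_i\circ\pi$ are harmonic for an analytic metric, hence analytic, and their gradients form a frame of $H$.
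\end{proof}

We turn to Step 2. The next lemma says that holonomy Jacobi fields are bounded, which was shown for submersions in \cite{Tapp}.

\begin{lemma}\label{lemma-bounded}
For $p\in G_0$, $v\in V_p$ and $X\in H_p$, the vector $B_vX$ is orthogonal to $\zz(X)$.
\end{lemma}

\begin{proof}
Let $Z$ be the component of $B_vX$ in $\zz(X)=\ker R_X$, and let $Z(t)$ be its parallel transport along $\gamma(t)=\exp_p(tX)$. If $J$ is the holonomy Jacobi field of $v$, then $J(t)-tZ(t)$ and $J'(t)$ are bounded. The transvections along $\gamma$ form a one-parameter subgroup of a compact group, so they converge to the identity along a sequence $t_i\to\infty$. Therefore
\[
\gamma'(t_i)\to X,\qquad J(t_i)/t_i\to Z,\qquad J'(t_i)/t_i\to0 .
\]
For large $i$ we have $\gamma(t_i)\in G_0$. Passing to the limit in (F2), we get $Z\in V_p$ and $B_ZX=0$. Since $S_X$ is symmetric, \eqref{tensorB} gives
$|Z|^2=\langle B_vX,Z\rangle=\langle B_ZX,v\rangle=0$.
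\end{proof}

\begin{lemma}\label{lemma-exact}
Let $H\subseteq\g$ be ample and let $T:H\to\g$ be linear.
\begin{enumerate}
\item[(a)] The centralizer of $H$ in $\g$ is zero.
\item[(b)] If $TX\perp\zz(X)$ for all $X\in H$, there is a unique $w\in\g$ with $TX=[w,X]$ for all $X\in H$.
\item[(c)] If $TX\in\zz(X)$ for all $X\in H$, then $TX=cX$ for a constant $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the ring of polynomial functions of $x\in H_\CC$. We regard $P\otimes\g_\CC$ as the module of polynomial maps $H_\CC\to\g_\CC$. Consider the complex
\[
0\longrightarrow P^r\xrightarrow{\ f_3\ }P\otimes\g_\CC\xrightarrow{\ f_2\ }P\otimes\g_\CC\xrightarrow{\ f_1\ }P^r,
\]
where
\[
f_3(c_1,\dots,c_r)=\sum_ic_i\varphi_i(x),\qquad f_2(w)=[w,x],\qquad f_1(y)=\big(\langle y,\varphi_i(x)\rangle\big)_{i}.
\]
By the criterion of Buchsbaum and Eisenbud \cite{BuchsbaumEisenbud}, such a complex is exact under two conditions. First, for each $i$ the ranks $\rho_i$ of $f_i$ and $\rho_{i+1}$ of $f_{i+1}$ must add up to the rank of the domain of $f_i$, where $\rho_4=0$. Second, the $\rho_i\times\rho_i$ minors of $f_i$ must vanish simultaneously only in codimension $\geq i$. By (L1), the maps $f_3,f_2,f_1$ have ranks $r,n-r,r$ at every $x\notin\Sing$. So both conditions follow from \eqref{ample}.

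A constant map in $\ker f_2$ has the form $\sum c_i\varphi_i$, so it vanishes at $x=0$. This proves (a). In (b) we have $f_1(T)=0$, so $Tx=[w(x),x]$ for a polynomial map $w$. Comparing terms of degree one, we may take $w$ constant, and then real. It is unique by (a). In (c) we have $f_2(T)=0$, so $T=\sum c_i\varphi_i$. Only $\varphi_1$ contributes in degree one.
\end{proof}

Let $\Omega\subseteq G_0$ be the open set of points at which $H$ is ample. By Lemmas \ref{lemma-bounded} and \ref{lemma-exact}(b), over $\Omega$ there is a unique bundle map $w:V\to TG$ with
\begin{equation}\label{inner}
B_vX=w(v)\times X\qquad\text{for all }v\in V,\ X\in H.
\end{equation}
It is smooth, being the unique solution of a linear system with smooth coefficients. For $v\in V_p$ let $\theta(v)\in\Kill$ be the Killing field with data $(v,w(v))$ at $p$. Killing fields restrict to Jacobi fields. So by \eqref{inner}, \emph{along every horizontal geodesic through $p$ the field $\theta(v)$ is the holonomy Jacobi field of $v$.} Put $\uu_p=\theta(V_p)$. This defines a smooth map $\uu$ from $\Omega$ to the Grassmannian of $k$-planes in $\Kill$, and Step 3 consists in proving that it is locally constant.

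Along the plaques in $\Omega$ define a connection on $TG$ by
\[
D_v\xi=\nabla_v\xi-w(v)\times\xi .
\]
It preserves the metric and the product $\times$. By \eqref{inner} basic fields are $D$-parallel, so $D$ preserves $H$ and $V$. For a projectable field $Z$ and a vertical field $v$ put
\[
(\mathcal L_Z\theta)(v)=Z\big(\theta(v)\big)-\theta([Z,v])\in\Kill .
\]
This is the Lie derivative of the $\Kill$-valued form $\theta$ on $V$. It is tensorial in $v$, and $[\mathcal L_Z,\mathcal L_{Z'}]=\mathcal L_{[Z,Z']}$.

\begin{proposition}\label{proposition-horizontal}
For basic fields $X,Y$ in $\Omega$ we have $\mathcal L_X\theta=0$, and $A_XY$ is $D$-parallel.
\end{proposition}

\begin{proof}
Let $p\in\Omega$, let $\gamma$ be the geodesic with $\gamma'(0)=X(p)$, and let $J$ be the holonomy Jacobi field of $v(p)$. Since $J'(0)-\nabla_Xv=-[X,v]$, at $p$ we have
\[
(\mathcal L_X\theta)(v)=\frac{d}{dt}\Big|_{t=0}\theta(J(t)).
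\]
By (F2), all the Killing fields $\theta(J(t))$ restrict to the same field $J$ along $\gamma$. So their derivative vanishes along $\gamma$, and its data at $p$ have the form $(0,\tau)$ with $\tau\times X=0$. The vector $\tau$ depends only on $X(p)$ and $v(p)$, and it is linear in each. By Lemma \ref{lemma-exact}(c), $\tau=c(v)X$ for a smooth one-form $c$ on $V$. If $\iota(X)$ denotes the $\Kill$-valued function with data $(0,X)$, this reads
\begin{equation}\label{form-c}
\mathcal L_X\theta=c\otimes\iota(X).
\end{equation}

Applying \eqref{form-c} twice we obtain
\[
\mathcal L_{[X,Y]}\theta=\mathcal L_Xc\otimes\iota(Y)-\mathcal L_Yc\otimes\iota(X)+c\otimes\big(X\iota(Y)-Y\iota(X)\big).
\]
Insert $v$, and evaluate the resulting Killing fields at the base point. The fields $\iota(X)$ and $\iota(Y)$ vanish there, and $X\iota(Y)$ has value $X\times Y$ by \eqref{transport}. So the right hand side gives $2c(v)\,X\times Y$. On the left, $[X,Y]$ is the sum of a basic field and of $a=2A_XY$. The basic field contributes zero by \eqref{form-c}. By \eqref{transport}, the field $a$ contributes
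\[
\nabla_av-w(v)\times a-[a,v]=D_va .
\]
Therefore
\begin{equation}\label{derivative-A}
D_v(A_XY)=c(v)\,X\times Y .
\end{equation}

It remains to show that $c=0$. By O'Neill's formula, the function $\frac14|X\times Y|^2+3|A_XY|^2$ comes from the curvature tensor of a local quotient, so it is constant on plaques. As $X\times Y$ is $D$-parallel, $|A_XY|^2$ is constant on plaques too. Then \eqref{derivative-A} gives $c(v)\langle A_XY,X\times Y\rangle=0$. Suppose that $c(v)\neq0$ at some point. Then $\langle A_XY,X\times Y\rangle$ vanishes near that point, and differentiating once more gives $c(v)|X\times Y|^2=0$. So $H$ is abelian at that point, which contradicts Lemma \ref{lemma-exact}(a).
\end{proof}

Vertical directions need a separate argument only when $\F$ is not regular.

\begin{proposition}\label{proposition-vertical}
Let $\Omega'\subseteq\Omega$ be the open set where the span of $H\times H$ has codimension at most one. Then $\uu$ is constant along the plaques in $\Omega'$.
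\end{proposition}

\begin{proof}
Let $v,v'$ be vertical fields, and write $w=w(v)$ and $w'=w(v')$. The curvature of $D$ on $(v,v')$ is $\ad_u$, where
\begin{equation}\label{curvature}
u=-\tfrac14\,v\times v'-\nabla_vw'+\nabla_{v'}w+w\times w'+w([v,v']).
\end{equation}
It annihilates the basic fields, so $u=0$ by Lemma \ref{lemma-exact}(a). Thus $D$ is flat, and from now on we use $D$-parallel vertical fields along a small plaque.

We claim that $w(v')$ is $D$-parallel as well. Let $X,Y$ be basic. By \eqref{tensorB} and \eqref{inner}, $\langle w(v'),X\times Y\rangle=-\langle A_XY,v'\rangle$, and this is constant by Proposition \ref{proposition-horizontal}. Hence $D_v(w(v'))$ is orthogonal to $H\times H$. If $H\times H$ spans the tangent space, the claim follows. Otherwise fix a point and a direction $v$, and let $w_0$ span $(H\times H)^\perp$ there. Then $D_v(w(v'))=\beta(v')w_0$ for a linear form $\beta$. By Lemma \ref{lemma-exact}(a) we can choose $X$ with $w_0\times X\neq0$, and this vector is vertical. The bilinear form
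\[
(v',v'')\longmapsto\langle w(v')\times X,v''\rangle=-\langle S_Xv',v''\rangle
\]
is symmetric, and its trace is constant along the plaque by Proposition \ref{proposition-analytic}. So its derivative $\beta(v')\langle w_0\times X,v''\rangle$ is a traceless symmetric form of rank at most one. Such a form is zero. Hence $\beta=0$, and the claim is proved.

We now have $\nabla_vw'=w\times w'=-\nabla_{v'}w$, so \eqref{curvature} becomes
\[
w([v,v'])=w\times w'+\tfrac14\,v\times v'.
\]
Moreover $w'\times v=\nabla_{v'}v$. By \eqref{transport}, the derivative $v(\theta(v'))$ has data
\[
\left([v,v'],\ w\times w'+\tfrac14\,v\times v'\right).
\]
It therefore equals $\theta([v,v'])$, which lies in $\uu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By assumption $\Omega$ is not empty. The local projectable fields $Z$ in $\Omega$ with $\mathcal L_Z\theta=0$ are closed under brackets, and they include the basic fields by Proposition \ref{proposition-horizontal}. For such $Z$ we have $Z(\theta(v))=\theta([Z,v])\in\uu$, so the derivative of $\uu$ in the direction $Z$ is zero.

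Suppose that $\F$ is regular. Then $H$ is an analytic distribution on $G$ by Proposition \ref{proposition-analytic}, and any two points are joined by a horizontal path by (F4). By Nagano's theorem \cite{Nagano}, the iterated brackets of horizontal fields span every tangent space. The same then holds for the iterated brackets of a local basic frame. So $\uu$ is locally constant on $\Omega$. If $\F$ is not regular, then $\Omega'$ is not empty by assumption, and $\uu$ is locally constant on $\Omega'$ by Propositions \ref{proposition-horizontal} and \ref{proposition-vertical}.

In both cases we have found Killing fields which are vertical on an open subset of $G_0$ and span $V$ there. By Proposition \ref{proposition-analytic} and the connectedness of $G_0$, they are vertical on all of $G_0$ and span $V$ on an open dense set. The Killing fields which are vertical on $G_0$ form a Lie algebra. Let $U$ be the corresponding connected group of isometries. The orbits of $U$ form an SRF which has the same normal spaces as $\F$ on an open dense set. By (F1) the two foliations have the same normal spaces everywhere, and so they have the same leaves.
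\end{proof}

To deduce Theorem \ref{main-theorem} we show that subspaces of small codimension satisfy the hypotheses of Theorem \ref{criterion}.

\begin{proposition}\label{proposition-small}
Let $V\subseteq\g$ be a subspace of dimension $k<\hv$, and let $H=V^\perp$. Then $H$ is ample, and $[H,H]$ has codimension at most one in $\g$.
\end{proposition}

\begin{proof}
For a simple root $\alpha$ let $\mathcal P_\alpha$ be the variety of parabolic subalgebras $\pp\subset\g_\CC$ whose Levi factor has the single simple root $\alpha$. It has dimension $N-1$. The solvable radical $\rad\pp$ is the orthogonal complement of $[\pp,\pp]$ for the Killing form, and $\dim[\pp,\pp]=N+2$.

Every $x\in\Sing$ lies in $\rad\pp$ for some $\alpha$ and some $\pp\in\mathcal P_\alpha$. To see this, write the Jordan decomposition $x=x_s+x_n$. Choose a Cartan subalgebra containing $x_s$ and positive roots so that $\zz(x_s)$ is a standard Levi subalgebra and $x_n$ is a sum of positive root vectors. Since $x_n$ is not regular in $\zz(x_s)$, its component along some simple root $\alpha$ of $\zz(x_s)$ vanishes \cite{Kostant}. As $\alpha(x_s)=0$, the element $x$ lies in the radical of the standard parabolic subalgebra of type $\alpha$.

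Fix $\alpha$, and let $Y_j\subseteq\mathcal P_\alpha$ be the set where $\dim(V_\CC\cap[\pp,\pp])=j$. For $\pp\in Y_j$,
\[
\dim(H_\CC\cap\rad\pp)=n-k-N-2+j .
\]
So \eqref{ample} follows once we know that $\dim Y_j\leq N-1-j$ for all $j$. This is clear for $j=0$. For $j\geq1$ consider
\[
I=\{([v],\pp)\in\mathbb P(V_\CC)\times\mathcal P_\alpha\ :\ v\in[\pp,\pp]\}.
\]
Since $\dim Y_j+j-1\leq\dim I$, it suffices to prove that $\dim I\leq N-2$.

If $v\in\pp$, then $\pp$ contains a Borel subalgebra that contains $v$, and this Borel subalgebra determines $\pp$. By (L2), the fiber of $I$ over $[v]$ thus has dimension at most $N-\frac12\dim\mathcal O_v$. We distinguish two cases.
\begin{itemize}
\item The element $v$ is nilpotent. Then it is null for the Killing form, which is nondegenerate on $V_\CC$. So these points $[v]$ form a set of dimension at most $k-2$. By (L3), the part of $I$ above them has dimension at most $(k-2)+N-(\hv-1)\leq N-2$.
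\item The element $v$ is not nilpotent. If the fiber is not empty, then $v_s$ is conjugate to a nonzero multiple of the coroot of $\alpha$. As $r\geq2$, this is not the exceptional case of (L4). So $\frac12\dim\mathcal O_v\geq\frac12\dim\mathcal O_{v_s}\geq\hv$, and this part of $I$ has dimension at most $(k-1)+N-\hv\leq N-2$.
\end{itemize}
Hence $H$ is ample.

Finally, let $0\neq u\in\g$ be orthogonal to $[H,H]$. Then $[u,H]\subseteq V$, so $\ad_u$ has rank at most $2k<2\hv$. By (L4), $\g=\mathfrak{su}(m)$ with $m\geq3$, and $u$ has an eigenvalue of multiplicity $m-1$. In particular $i\tr(u^3)\neq0$. An odd continuous real function on a circle has a zero, so $[H,H]^\perp$ has dimension at most one.
\end{proof}

Theorem \ref{main-theorem} follows from Theorem \ref{criterion} and Proposition \ref{proposition-small}.

\begin{proof}[Proof of Corollary \ref{corollary-submersions}]
Suppose first that the fibers are tori of dimension $k$. By the homotopy sequence of $\pi$, the closed manifold $M$ is simply connected, $\pi_2(M)=\mathbb Z^k$, and $\pi_i(M)=\pi_i(G)$ for $i\geq3$. Hence $M$ is rationally elliptic, and its even and odd rational homotopy groups have total dimensions $k$ and $r$. For such a space the first number is at most the second \cite[Section 32]{FHT}. So $k\leq r<\hv$.

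In both cases, Theorem \ref{main-theorem} now shows that the fibers are the orbits of the closed group $U$ of all isometries $u$ in the identity component of the isometry group with $\pi\circ u=\pi$. This identity component consists of two-sided translations. If $u\in U$ fixes a point, it fixes every horizontal path starting there, so it is the identity by (F4). Thus $U$ acts freely, and $M=G/\!/U$.
\end{proof}

\end{document}
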